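\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\TL}{{\rm TL}}
\newcommand{\End}{{\rm End}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}

\begin{document}

\title[Simple Temperley-Lieb modules]{Simple Temperley-Lieb modules at roots of unity, by reversing walks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iohara, Lehrer and Zhang determined generating functions for the dimensions of the simple
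modules of the Temperley-Lieb algebras $\TL_n(q)$ at a root of unity, starting from the known
composition factors of the cell modules. We give a short proof of their theorem directly from
the definition of the cellular form. A single explicit element splits the form, and an
involution on walks shows that the form is non-degenerate in the cases where the splitting is
not available. We also recover the simple modules and the dimension of the Jones quotient.
\end{abstract}
\maketitle

\section{Introduction}

Each cell module $W_t(n)$ of the Temperley-Lieb algebra $\TL_n(q)$ carries a bilinear form,
and the simple modules are the non-zero quotients $L_t(n)$ of the cell modules by the radicals
of these forms. Suppose that $q^2\in\C$ has finite order $\ell$. The main theorem of Iohara,
Lehrer and Zhang \cite[Thms. 6.2 and 6.6]{ILZ} evaluates, for every $t\geq 0$, the series
\begin{equation}\label{eq:lx}
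L_t(x):=\sum_{k\geq 0}\dim(L_t(t+2k))\,x^k
\end{equation}
in terms of the Catalan series and Chebyshev polynomials. Our purpose is to prove this theorem
(Theorem \ref{thm:main} and Corollary \ref{cor:alt} below), for all $\ell\geq 2$, by an elementary
computation of the rank of the form.

The proof in \cite{ILZ} rests on the composition factors of the cell modules, found by Graham
and Lehrer \cite[Thm. 5.3]{GLA} in their study of the affine algebras. The dimensions may also be
reached through idempotents \cite{M,GW,FP}, through tilting modules for quantum
$\mathfrak{sl}_2$ \cite{A}, or through modular decomposition numbers \cite{S}.
The most elementary treatment known to us, and the closest to ours, is that of Ridout and
Saint-Aubin \cite[\S\S4, 5]{RSA}, which builds on Westbury \cite{W}. They split the restriction
of $W_t(n)$ to $\TL_{n-1}$ using the eigenvalues of a central element, and solve a recursion to
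find the scalar which appears in the resulting block decomposition of the Gram matrix. They then
establish a closed formula for the Gram determinant, which settles the \emph{critical} case
$\ell\mid t+1$, where there is no such splitting.

We keep their division into two cases, but replace the argument in each. In \S\ref{ss:split} the
block decomposition, together with its scalar, is read off from the identity
$[j-1]-[2][j]+[j+1]=0$; the action of the algebra plays no part. In \S\ref{ss:crit} the critical
case is settled without a closed formula for the determinant: its zeros and poles are attached
to steps of walks, and they cancel because the pieces of a walk can be read backwards.
The generating functions follow in a few lines in \S\ref{s:gen}. Thus no central elements,
idempotents, homomorphisms between cell modules or quantum groups are needed. In \S\ref{s:q},
which is not required for the main theorem, we deduce the results of \cite{ILZ} on the simple
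modules and the dimension of the Jones quotient, without using the fusion category.

\section{The Temperley-Lieb algebras.}

\subsection{Definitions}
Let $q$ be a non-zero element of a field, which will be either $\C$ or a field of rational
functions over $\C$. Put $[m]=[m]_q=q^{m-1}+q^{m-3}+\dots+q^{1-m}$ for $m\geq1$, and $[0]=0$, so that
\begin{equation}\label{eq:qint}
[m-1]-[2][m]+[m+1]=0\qquad(m\geq 1).
\end{equation}

A \emph{diagram} $t\to n$ is a non-crossing pairing of $t$ points on the lower edge and $n$
points on the upper edge of a rectangle. The product $DD'$ is formed by placing $D$ above $D'$ and
replacing each closed loop by the scalar $\delta=-[2]$. We write $D\ot D'$ for
juxtaposition, $D^*$ for $D$ turned upside down by a reflection, and $I$ for the diagram $1\to1$.
These operations are extended linearly. The algebra $\TL_n=\TL_n(q)$ is spanned by the diagrams $n\to n$.

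A diagram is \emph{monic} if no two lower points are joined. Write $a\equiv b$ if $a-b$ is a
linear combination of non-monic diagrams. An arc joining two lower points survives when a
diagram is placed on top, so
\begin{equation}\label{eq:left}
a\equiv b\ \Longrightarrow\ ea\equiv eb
\end{equation}
whenever the products are defined. The identity $\id_t$ is the only monic diagram $t\to t$, and there is no monic
diagram $t\to n$ if $n<t$.

\subsection{Cell modules and forms}\label{ss:cell}
The cell module $W_t(n)$ is the span of the diagrams $t\to n$, taken modulo $\equiv$. The monic diagrams
form a basis. In particular $W_0(0)$ is spanned by the empty diagram, and we put $W_{-1}(n)=0$.
The symmetric bilinear form on $W_t(n)$ is given by
\[
u^*v\equiv(u,v)\,\id_t .
\]
Let $G_t(n)$ be its matrix in the basis of monic diagrams, let $L_t(n)$ be the quotient of $W_t(n)$ by
its radical, and write
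\[
l_t(n)=\dim L_t(n)=\operatorname{rank}G_t(n).
\]
The non-zero $L_t(n)$ form a complete set of pairwise non-isomorphic simple
$\TL_n$-modules \cite[Thm. 3.4]{GL}. This general fact about cellular algebras gives the numbers
$l_t(n)$ their meaning, but is not used in computing them.

Let $c(x)=1+xc(x)^2$ be the Catalan series, whose $k^{\rm th}$ coefficient counts the diagrams $0\to2k$.
The through strings of a monic diagram $t\to n$ leave $t+1$ gaps, each filled by an arbitrary
diagram without lower points. Hence
\begin{equation}\label{eq:wx}
\sum_{k\geq0}\dim(W_t(t+2k))\,x^k=c(x)^{t+1}.
\end{equation}

\section{Splitting and non-degeneracy.}

\subsection{A splitting of the form}\label{ss:split}
Fix $t\geq0$. For $1\leq i\leq t+1$, let $U_i:t\to t+2$ be the monic diagram in which the upper points
$i$ and $i+1$ are joined, and put
\[
z=\sum_{i=1}^{t+1}[i]\,U_i .
\]

\begin{lemma}\label{lem:z}
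We have $z^*z\equiv-[t+1][t+2]\,\id_t$, and $(D\ot I)z\equiv0$ for each non-monic diagram $D$ with
$t+1$ lower points.
\end{lemma}
\begin{proof}
The product $U_j^*U_i$ is $-[2]\,\id_t$ if $i=j$, is $\id_t$ if $|i-j|=1$, and is non-monic otherwise.
So by \eqref{eq:qint},
\[
U_j^*z\equiv0\quad(1\leq j\leq t),\qquad U_{t+1}^*z\equiv-[t+2]\,\id_t .
\]
This gives the first statement. A non-monic $D$ joins two adjacent lower points $j$ and $j+1$, with $j\leq t$.
Then $D\ot I=D'U_j^*$ for some diagram $D'$, and the second statement follows from \eqref{eq:left}.
\end{proof}

Write $G\sim G'$ if $G'=P^{\rm T}GP$ with $\det P=\pm1$. This relation preserves rank and determinant.

\begin{proposition}\label{prop:split}
If $t,n\geq0$ and $[t+1]\neq0$, then
\[
G_t(n+1)\ \sim\ G_{t-1}(n)\ \oplus\ \Bigl(-\frac{[t+2]}{[t+1]}\Bigr)G_{t+1}(n).
\]
\end{proposition}
\begin{proof}
Let $u,u'$ denote monic diagrams $t-1\to n$, and $v,v'$ monic diagrams $t+1\to n$.
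A monic diagram $t\to n+1$ is uniquely of the form $u\ot I$ or $(v\ot I)U_{t+1}$, according as its last
upper point is joined to a lower or an upper point. Replace each diagram of the second kind by
\[
\hat v=[t+1]^{-1}(v\ot I)z .
\]
For $i\leq t$ the diagram $(v\ot I)U_i$ is of the first kind, so this change of basis is unitriangular.

Clearly $(u\ot I,u'\ot I)=(u,u')$. Every diagram $t+1\to t-1$ is non-monic, so Lemma \ref{lem:z} gives
$(u^*v\ot I)z\equiv0$, that is, $(u\ot I,\hat v)=0$. Finally $v^*v'\equiv(v,v')\id_{t+1}$, so by
Lemma \ref{lem:z} and \eqref{eq:left},
\[
z^*(v^*v'\ot I)z\equiv(v,v')\,z^*z\equiv-[t+1][t+2]\,(v,v')\,\id_t .
\]
Dividing by $[t+1]^2$ gives $(\hat v,\hat v')=-\frac{[t+2]}{[t+1]}(v,v')$.
\end{proof}

\subsection{The critical case}\label{ss:crit}
From now on $q\in\C$, and $q^2$ has order $\ell\geq2$. Thus $[m]=0$ if and only if $\ell\mid m$.

\begin{definition}
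Let $\Pi_t(n)$ be the set of walks $(h_0,h_1,\dots,h_{n+1})$ from $h_0=0$ to $h_{n+1}=t+1$,
with steps $\pm1$ and with $h_i>0$ for $i>0$. A \emph{descent} is a step $h\to h-1$.
\end{definition}

\begin{proposition}\label{prop:crit}
If $\ell\mid t+1$, then $G_t(n)$ is non-singular for all $n$.
\end{proposition}
\begin{proof}
Replace $q$ by an indeterminate $y$. Then $\det G_t(n)$ is a Laurent polynomial $\Delta(y)$, and we must show
that $\Delta(q)\neq0$. Over $\C(y)$, Proposition \ref{prop:split} applies to every $t$, and its two summands correspond to the
two possible last steps $t\to t+1$ and $t+2\to t+1$ of a walk. Starting from $G_0(0)=(1)$, induction on
$n$ therefore gives $G_t(n)\sim$ a diagonal matrix indexed by $\Pi_t(n)$, with
\begin{equation}\label{eq:det}
\Delta(y)=\prod_{\pi\in\Pi_t(n)}\ \prod_{\substack{\text{descents}\\ h\to h-1\text{ of }\pi}}
\Bigl(-\frac{[h]_y}{[h-1]_y}\Bigr).
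\end{equation}
For $m\geq1$, the function $[m]_y=y^{1-m}(y^{2m}-1)/(y^2-1)$ has a simple zero at $y=q$ if $\ell\mid m$,
and is non-zero there otherwise. So it suffices to show that, among all the walks in $\Pi_t(n)$ together, as many
descents start at a multiple of $\ell$ as end at one.

Each walk in $\Pi_t(n)$ starts and ends at a multiple of $\ell$. Cut it into pieces at all its visits to
multiples of $\ell$, and \emph{reverse the order of the steps within each piece}. On a piece running from time $r$
to time $s$, this replaces $h_i$ by $h_r+h_s-h_{r+s-i}$. As $\ell$ divides $h_r$ and $h_s$, the new walk visits multiples
of $\ell$ at exactly the same times, and at the same heights, as the old one. In particular it never returns to
$0$ and it ends at $t+1$, so it lies in $\Pi_t(n)$, and the operation is an involution of $\Pi_t(n)$.
It exchanges the first and last steps of each piece. Hence it matches the descents which start at a
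multiple of $\ell$ with those which end at one.
\end{proof}

\begin{example}
Take $\ell=3$, $t=2$ and $n=4$. The walks are $012123$, $012323$ and $012343$, and they contribute
$-[2]_y$, $-[3]_y/[2]_y$ and $-[4]_y/[3]_y$ to \eqref{eq:det}. The involution fixes the first and exchanges
the other two, so that the zero of the second is paired with the pole of the third.
\end{example}

\begin{remark}
The decomposition in Proposition \ref{prop:split} is that of \cite{W} and \cite[\S4]{RSA}.
The element $z$ is also well known. It spans the radical of $W_t(t+2)$ when $[t+2]=0$ (cf. \cite{GLA},
\cite[Example 4.3]{S}), and its coefficients are those of the single clasp expansion of the Jones-Wenzl idempotent \cite{FK}.
Orthogonal bases indexed by walks, and products such as \eqref{eq:det}, occur in \cite{DGG,E,FP}, and
a related recursion in tensor space is used in \cite{DG}.
Hu and Mathas \cite{HM} express the order of vanishing of a Gram determinant as a sum of degrees of tableaux,
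and reflecting parts of walks in critical lines is a familiar device (cf. \cite{M,GW}).
Our contribution is the direct proof of Proposition \ref{prop:split} and the use of the involution to
prove Proposition \ref{prop:crit}.
\end{remark}

\section{Generating functions for the simple $\TL_n(q)$-modules.}\label{s:gen}

\subsection{A recurrence for the dimensions}
Suppose that $\ell\nmid t+1$. Taking ranks in Proposition \ref{prop:split} gives the known recurrence
(cf. \cite[\S5]{RSA}, \cite[\S3]{A}, \cite[Prop. 6.1]{ILZ})
\begin{equation}\label{eq:rec}
l_t(n+1)=
\begin{cases}
l_{t-1}(n)&\text{if }\ell\mid t+2,\\
l_{t-1}(n)+l_{t+1}(n)&\text{otherwise.}
\end{cases}
\end{equation}
Put $L_{-1}(x)=1$, to account for the initial value $l_0(0)=1$. In terms of the series \eqref{eq:lx},
the recurrence reads
\begin{equation}\label{eq:recx}
L_{t-1}(x)=
\begin{cases}
L_t(x)&\text{if }\ell\mid t+2,\\
L_t(x)-xL_{t+1}(x)&\text{otherwise.}
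\end{cases}
\end{equation}

\subsection{Generating functions}
Define polynomials $p_j(x)$ by
\[
p_1=p_2=1,\qquad p_{j+1}=p_j-xp_{j-1}\quad(j\geq2).
\]
Each has constant term $1$, and so is invertible as a power series.

\begin{theorem}\label{thm:main}
Let $|q^2|=\ell\geq2$, and let $t=a\ell+b$ with $a\geq0$ and $0\leq b\leq\ell-1$.
If $b=\ell-1$, then $L_t(x)=c(x)^{t+1}$. Otherwise
\[
L_t(x)=\frac{p_{\ell-1-b}(x)}{p_\ell(x)}\,c(x)^{a\ell}.
\]
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{prop:crit} combined with \eqref{eq:wx}. For the second, put
$M_j=L_{(a+1)\ell-1-j}(x)$ for $1\leq j\leq\ell$. By \eqref{eq:recx}, $M_2=M_1$ and
$M_{j+1}=M_j-xM_{j-1}$ for $2\leq j\leq\ell-1$, whence $M_j=p_jM_1$ for all $j$. But
$M_\ell=L_{a\ell-1}(x)=c(x)^{a\ell}$, by the first statement if $a>0$ and by definition if $a=0$.
So $M_j=p_j\,c(x)^{a\ell}/p_\ell$. Now take $j=\ell-1-b$.
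\end{proof}

\subsection{An alternative formula}
Let $d(x)=c(x)-1=xc(x)^2$.

\begin{corollary}\label{cor:alt}
If $t=a\ell+b$ with $0\leq b\leq\ell-2$, then
\[
L_t(x)=\frac{c(x)^{t+1}\bigl(1-d(x)^{\ell-1-b}\bigr)}{1-d(x)^\ell}.
\]
\end{corollary}
\begin{proof}
The series $1/c$ and $d/c$ have sum $1$ and product $x$, so they are the characteristic roots of the
recurrence defining the $p_j$. Checking $j=1,2$, we obtain $p_j=c^{1-j}(1-d^j)/(1-d)$.
Substitute this in Theorem \ref{thm:main}.
\end{proof}

\section{The Jones algebras $Q_n(\ell)$.}\label{s:q}

In this section $\ell\geq3$, so that $\delta\neq0$. The Jones trace of a diagram $D:n\to n$ is
$\tr_n(D)=\delta^{m-n}$, where $m$ is the number of loops formed by joining each upper point of $D$ to the
corresponding lower point. Let $R_n$ be the radical of the form $\tr_n(ab)$ on $\TL_n$. It is an ideal,
and the Jones algebra is $Q_n(\ell)=\TL_n/R_n$. (For $n\geq\ell-1$ the ideal $R_n$ is generated by a
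Jones-Wenzl idempotent, as recalled in \cite[\S3]{ILZ}; we shall not need this.)
The next statement recovers \cite[Thm. 7.5 and Cor. 8.7]{ILZ}; the dimension formula goes back to \cite{GHJ}.

\begin{theorem}
We have $Q_n(\ell)\cong\bigoplus_{t=0}^{\ell-2}\End_\C(L_t(n))$. Thus $Q_n(\ell)$ is semisimple, and its simple
modules are the $L_t(n)$ with $0\leq t\leq\min(n,\ell-2)$ and $n-t$ even. Moreover
\[
\sum_{n\geq0}\dim(Q_{n+1}(\ell))\,x^n=\frac{p_{\ell-2}(x)}{p_\ell(x)}.
\]
\end{theorem}
\begin{proof}
Rotating the lower edge up beside the upper edge gives a bijection $D\mapsto\ol D$ from diagrams $n\to n$
to diagrams $0\to2n$, and $\delta^n\tr_n(D_1^*D_2)=(\ol D_1,\ol D_2)$. Hence $\dim Q_n(\ell)=l_0(2n)$.
Since $l_0(2n+2)=l_1(2n+1)$ by \eqref{eq:rec}, the required series is $L_1(x)$, which is given by Theorem \ref{thm:main}.

For $t\leq\ell-2$, \eqref{eq:rec} shows that $l_t(n)$ counts the walks in $\Pi_t(n)$ which stay below $\ell$.
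In particular $l_t(n)>0$ when $t\leq n$ and $n-t$ is even. Cutting the walks counted by $l_0(2n)$ at time $n+1$ gives
\begin{equation}\label{eq:squares}
\dim Q_n(\ell)=\sum_{t=0}^{\ell-2}l_t(n)^2 .
\end{equation}
Also, if $t\leq\ell-2$, every walk in $\Pi_0(2t)$ stays below $\ell$. So $l_0(2t)=|\Pi_0(2t)|=\dim\TL_t$, and $R_t=0$.

Now let $r\in R_n$, and let $u,v$ be monic diagrams $t\to n$ with $t\leq\ell-2$. For all $a\in\TL_t$, sliding $u^*$
around the closure gives
\[
\delta^t\,\tr_t(u^*rva)=\delta^n\,\tr_n(rvau^*)=0 .
\]
Thus $u^*rv\in R_t=0$, so $(u,rv)=0$, and $R_n$ annihilates $L_t(n)$. The non-zero $L_t(n)$ are simple and
pairwise non-isomorphic (\S\ref{ss:cell}), so the resulting map $Q_n(\ell)\to\bigoplus_{t=0}^{\ell-2}\End_\C(L_t(n))$ is
surjective by the density theorem. By \eqref{eq:squares} it is an isomorphism.
\end{proof}

\end{document}
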